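\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Minimax Optimality of Laplacian Smoothing\\[.2cm]
via Comparison with Grid Graphs}

\vspace{.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Green, Balakrishnan and Tibshirani showed that Laplacian smoothing on a neighborhood graph attains the minimax rates of estimation and testing over the Sobolev class $H^1(\X)$ in dimensions $d<4$. Most of their proof is spent comparing the spectrum of the graph with that of a differential operator. We give a short proof in which no such operator appears. Averaging a vector over small cells turns it into a function on finitely many grid graphs, whose eigenvalues are explicit, and this gives the required spectral bound in half a page. The same argument covers Lipschitz domains and manifolds, loses no logarithmic factor, and holds under slightly weaker assumptions than the original.
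\end{abstract}

\section{Introduction}

Consider independent observations $(X_1,Y_1),\ldots,(X_n,Y_n)$ with
\begin{equation}\label{eq:model}
Y_i=f_0(X_i)+\varepsilon_i,\qquad X_i\sim P,\qquad \varepsilon_i\sim N(0,1),
\end{equation}
the noise being independent of the design. Given the Laplacian $L$ of a graph that joins nearby design points, and a parameter $\rho>0$, \emph{Laplacian smoothing} \citep{smola} estimates the values of $f_0$ at the design points by
\begin{equation}\label{eq:ls}
\wh f=\argmin_{u\in\R^n}\ \|Y-u\|_2^2+\rho\,u^\top Lu=SY,\qquad S:=(I+\rho L)^{-1}.
\end{equation}
The hypothesis $f_0=0$ can be tested with the statistic $\wh T=\|\wh f\|_2^2/n$.

\citet{gbt}, henceforth GBT, proved that both procedures are minimax rate-optimal over first-order Sobolev balls in dimensions $d<4$. The difficult part is the variance, which calls for a lower bound on the eigenvalues of the random matrix $L$ throughout its spectrum. Earlier work on such graphs follows three main routes.
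\begin{itemize}
\item \emph{Comparison with the continuum.} \citet{burago}, \citet{gghs} and \citet{calder} relate $L$ to a weighted Laplace--Beltrami operator through discretization and interpolation maps. GBT rebuild this machinery for domains with boundary and then apply Weyl's law. Their later work on Laplacian eigenmaps \citep{gbt2} takes the same route. Transport and mollification also underlie the graph Sobolev inequalities of \citet{mercer}.
\item \emph{Functional inequalities.} \citet{gobel} prove volume doubling and local Poincar\'e inequalities for neighborhood graphs. \citet{rosa} control the spectrum through heat kernel bounds, and obtain regression rates up to logarithmic factors. Multiscale Poincar\'e inequalities give fine spectral estimates in \citet{glv} and \citet{divol}.
\item \emph{Comparison with a grid.} \citet{boyd} and \citet{luxburg} bound the spectral gap by routing paths through a grid of cells. \citet{padilla} analyze the graph fused lasso by comparison with a lattice. They assume that the domain is bi-Lipschitz to a cube, and their rates carry logarithmic factors. On the grid itself, Laplacian smoothing was analyzed by \citet{sadhanala}.
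\end{itemize}
The third route is the most elementary, and it is the closest to ours. This paper answers the following question affirmatively.
\begin{quote}
Is a direct comparison with grids enough to recover the theorems of GBT, with the exact rates, the whole range of graph radii, and the same class of domains?
\end{quote}

\section{Summary of Results}

\paragraph{Advantages of the Grid Comparison.}
We prove the main estimation theorem of GBT (Theorem~\ref{thm:est}), and then their results on higher dimensions, testing and manifolds (Theorems~\ref{thm:high}--\ref{thm:man}). Three observations keep the proof short.
\begin{enumerate}
\item The average of $(u_i-u_{i'})^2$ between two cells is the squared difference of the cell means plus the two cell variances. This one identity controls both the low and the high frequencies of $L$.
\item The variance bound can ignore a bounded number of eigenvalues. We may therefore cover the domain by overlapping deformed cubes and treat them separately. They never have to be glued together, and the boundary needs no special care.
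\item The estimation bound has a factor $1/\delta$ at confidence level $1-\delta$, so one use of Markov's inequality handles bias and noise together. No upper bound on the eigenvalues is then needed.
\end{enumerate}
Table~\ref{tab} compares the two proofs. We use no result of GBT, and none from the literature on spectral convergence.

\begin{table}[h]
\centering
\begin{tabular}{p{.17\textwidth}|p{.43\textwidth}p{.28\textwidth}}
Step & GBT & This paper\\ \hline
Eigenvalues & $\infty$-transport, interpolation and discretization maps, nonlocal energies, boundary estimates, Weyl's law & Cell means and variances, spectrum of the grid\\[2pt]
Bias & Extension operator, Poincar\'e inequality, integration along segments & Integration along segments in a cube\\[2pt]
Noise & $\chi^2$ concentration, upper eigenvalue bounds & Markov's inequality\\[2pt]
Empirical norm (testing) & Sobolev embeddings in three cases, Paley--Zygmund inequality & The cells and the bias bound\\[2pt]
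Manifolds & Cited spectral convergence theorems & No change
\end{tabular}
\caption{Ingredients of the two proofs.}
\label{tab}
\end{table}

\paragraph{Notation.}
We identify a function $f$ with the vector $(f(X_1),\ldots,f(X_n))$ when convenient, and write $\|u\|_n^2=\|u\|_2^2/n$. Positive constants $C,c,C_1,c_1$ depend only on the domain, the bounds on the density, and the kernel. The first two may change from line to line. We write $a\asymp b$ for $ca\le b\le Ca$.

\section{Background}

\paragraph{Neighborhood Graph Laplacians.}
For a radius $r>0$ and a kernel $K$, let $W_{ii'}=K(\|X_i-X_{i'}\|_2/r)$. The Laplacian $L$ is the symmetric matrix with quadratic form
\[
u^\top Lu=\frac12\sum_{i,i'=1}^nW_{ii'}(u_i-u_{i'})^2,
\]
and its eigenvalues are $0=\lambda_1\le\cdots\le\lambda_n$. We assume the following.
\begin{itemize}
\item[(K1)] $K:[0,\infty)\to[0,\infty)$ is nonincreasing, vanishes on $(1,\infty)$, and has $K(1)>0$.
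\end{itemize}

\paragraph{Sobolev Spaces.}
The ball $H^1(\X,M)$ consists of the weakly differentiable $f$ with $\|f\|_{L^2(\X)}+\|\nabla f\|_{L^2(\X)}\le M$. As in GBT, we assume $M\ge n^{-1/2}$ throughout. Our conditions on the design are these.
\begin{itemize}
\item[(P1)] $\X\subset\R^d$ is a bounded open set with Lipschitz boundary.
\item[(P2)] $P$ has a density $p$ on $\X$ with $0<p_{\min}\le p\le p_{\max}<\infty$.
\end{itemize}
Since $P$ has a density, $f_0(X_i)$ is almost surely independent of the representative chosen for $f_0$. Boundedness of $\X$ is implicit in GBT (see the proof of their Lemma~1). They also assume that $\X$ is connected, that $p$ is Lipschitz, and that $K$ is normalized and Lipschitz on $[0,1]$. We do not need these conditions.

\paragraph{Minimax Rates.}
The benchmark for estimation over $H^1(\X,M)$ is the squared error $M^{2d/(2+d)}n^{-2/(2+d)}$ \citep{tsybakov}. The worst-case risk of a test $\phi$ of $f_0=0$ is
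\[
R_n(\phi,\epsilon)=\sup\bigl\{\E_{f_0}[1-\phi]:\ f_0\in H^1(\X,M),\ \|f_0\|_{L^2(\X)}>\epsilon\bigr\},
\]
and for $d<4$ the benchmark is the separation $\epsilon^2\asymp M^{2d/(4+d)}n^{-4/(4+d)}$ \citep{ingster}. The theorems of GBT, and ours, are upper bounds that match these known rates.

\section{Minimax Optimality of Laplacian Smoothing}

In this section we assume the model \eqref{eq:model} and conditions (P1), (P2) and (K1).

\paragraph{Estimation Error of Laplacian Smoothing.}
The radius may be anywhere in the following range.
\begin{itemize}
\item[(R1)] $n^{-1/d}\le r\le M^{(d-4)/(4+2d)}\,n^{-3/(4+2d)}$.
\end{itemize}

\begin{theorem}\label{thm:est}
Let $d<4$, $M\le n^{1/d}$ and $f_0\in H^1(\X,M)$. Let $r$ satisfy (R1), and take $\rho=M^{-4/(2+d)}(nr^{d+2})^{-1}n^{-2/(2+d)}$. Then for every $\delta\in(0,1)$,
\[
\|\wh f-f_0\|_n^2\le\frac C\delta\,M^{2d/(2+d)}n^{-2/(2+d)}
\]
with probability at least $1-\delta-C_1n\exp(-c_1nr^d)$.
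\end{theorem}

This implies Theorem~1 of GBT. They require in addition that $C_0(\log n/n)^{1/d}\le r\le c_0$, so for large $n$ their range of radii is contained in ours. Their failure probability has a further term $\exp(-c(M^2n)^{d/(2+d)})$, which is absent here.

\begin{theorem}\label{thm:high}
Let $d\ge4$, $f_0\in H^1(\X,M)$, $r\asymp(\log n/n)^{1/d}$ and $\rho=M^{-2/3}(nr^{d+2})^{-1}(\log n/n)^{4/(3d)}$. For large $n$, with the probability stated in Theorem~\ref{thm:est},
\[
\|\wh f-f_0\|_n^2\le\frac C\delta\,M^{4/3}\Bigl(\frac{\log n}{n}\Bigr)^{4/(3d)}.
\]
Here $C$ also depends on the constants implicit in the choice of $r$.
\end{theorem}

This is the bound in Theorem~2 of GBT. For $d\ge5$, the value of $\rho$ printed there lacks the logarithm. With that value, both their proof and ours give $(\log n)^{4/d}$ in place of $(\log n)^{4/(3d)}$.

\paragraph{Testing Error of Laplacian Smoothing.}
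For $\alpha\in(0,1)$, the test proposed by GBT is
\[
\wh\varphi=\mathbf 1\Bigl\{n\wh T>\tr S^2+\sqrt{(2/\alpha)\tr S^4}\Bigr\}.
\]
We analyze it for the following radii.
\begin{itemize}
\item[(R2)] $n^{-1/d}\le r\le M^{(d-8)/(8+2d)}\,n^{(d-20)/(32+8d)}$.
\end{itemize}

\begin{theorem}\label{thm:test}
Let $d<4$ and $M\le n^{(4-d)/(4d)}$. Let $r$ satisfy (R2), and take $\rho=M^{-8/(4+d)}(nr^{d+2})^{-1}n^{-4/(4+d)}$. Then $\wh\varphi$ has level $\alpha$. Moreover, for every $b\ge1$, if
\begin{equation}\label{eq:sep}
\epsilon^2\ge C\,M^{2d/(4+d)}n^{-4/(4+d)}\bigl(b+\alpha^{-1/2}\bigr),
\end{equation}
then $R_n(\wh\varphi,\epsilon)\le25/b+C_1n\exp(-c_1nr^d)$.
\end{theorem}

This implies Theorem~3 of GBT, which has the larger factor $b^2+b\alpha^{-1/2}$ in \eqref{eq:sep} and, for $d=1$, the stronger restriction $M\le n^{1/8}$.

\paragraph{Overview of Analysis.}
We keep the bias-variance decomposition used by \citet{sadhanala} and GBT. The bias is governed by $f_0^\top Lf_0$ and the variance by the eigenvalues of $L$. One lemma handles each.

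\begin{lemma}\label{lem:bias}
For $0<r\le1$ and $f\in H^1(\X,M)$,
\[
D_r(f):=\iint_{\|x-y\|_2\le r}\bigl(f(x)-f(y)\bigr)^2\,dP(x)\,dP(y)\le Cr^{d+2}M^2.
\]
Consequently $\E[f^\top Lf]\le Cn^2r^{d+2}M^2$.
\end{lemma}

\begin{lemma}\label{lem:eig}
There is an integer $J$, depending only on $\X$, with the following property. For $n^{-1/d}\le r\le1$ there is an event $\Ev$, determined by the design, such that $\Pbb(\Ev^c)\le C_1n\exp(-c_1nr^d)$ and, on $\Ev$,
\[
\lambda_k\ge c\,\frac{nr^{d+2}}{r^2+k^{-2/d}}\qquad\text{for all }J<k\le n.
\]
\end{lemma}

Lemma~\ref{lem:bias} is a standard estimate, and its proof uses the same integration along segments as GBT. The simplification lies in Lemma~\ref{lem:eig}. It keeps only the part of their two-sided eigenvalue estimate that the theorems need, and it is proved in Appendix~\ref{app:eig}. Two ideas in that proof are classical. Comparing spectra through local averages is familiar from the theory of discretizations and rough isometries \citep{mantuano}. Imposing linear constraints on each piece of a domain separately is the idea behind Neumann bracketing.

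\section{Manifold Adaptivity}

We now let $d$ denote the intrinsic dimension, and replace (P1) and (P2) by the following.
\begin{itemize}
\item[(P3)] $\X$ is a compact, smooth, $d$-dimensional submanifold without boundary of some $\R^{d'}$.
\item[(P4)] $P$ has a density $p$ with respect to the volume measure of $\X$, and $0<p_{\min}\le p\le p_{\max}<\infty$.
\end{itemize}
The graph is still built from Euclidean distances in $\R^{d'}$.

\begin{theorem}\label{thm:man}
Theorems~\ref{thm:est}--\ref{thm:test} remain true when (P1) and (P2) are replaced by (P3) and (P4).
\end{theorem}

This contains Theorems~4 and~5 of GBT. It needs no separate proof, because the domain enters our argument only through the charts of Appendix~\ref{app:prelim}, which exist in both settings.

\section{Discussion}

The optimality of Laplacian smoothing rests on a coarse property of the design: every cell of diameter comparable to $r$ holds about $nr^d$ points. The price of using only this property is that we learn nothing about sharp constants or the limits of individual eigenvalues. For those questions, the finer methods cited in the introduction remain the right tools.

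\appendix

\section{Preliminaries}\label{app:prelim}

All arguments below apply under (P1)--(P2) and under (P3)--(P4). Lemmas~\ref{lem:fixedtest} and~\ref{lem:norm} are used only for testing.

\paragraph{Charts.}
Let $Q=(0,1)^d$. Every point of the compact set $\overline\X$ has an open neighborhood $O$ in the ambient space such that $O\cap\X$ is a bi-Lipschitz image of $Q$:
\begin{itemize}
\item At an interior point of a domain, take a small cube.
\item Near a boundary point, in suitable coordinates, $\X$ is the set $\{(y,t):t>\gamma(y)\}$ with $\gamma$ Lipschitz. Take $O=\{y\in(-a,a)^{d-1},\ |t-\gamma(y)|<a\}$ with $a$ small. Then $O\cap\X$ is the image of a box under the shear $(y,t)\mapsto(y,t+\gamma(y))$.
\item A manifold is locally the graph of a smooth map on its tangent space. Take the part of the graph over a small cube.
\end{itemize}
Choose a finite subcover. This gives bi-Lipschitz maps $\Phi_j:Q\to\X_j$, $j=1,\ldots,J$, whose images cover $\X$. Let $\Lambda\ge1$ bound the Lipschitz constants of these maps and their inverses. By the Lebesgue number lemma there is $r_0>0$ such that any two points of $\X$ at distance at most $r_0$ lie in a common $\X_j$.

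A bi-Lipschitz change of variables alters volumes and $H^1$ norms by bounded factors \citep[for the latter, see][Theorem~2.2.2]{ziemer}. Thus, for Borel sets $A\subseteq Q$ and $f\in H^1(\X,M)$,
\begin{equation}\label{eq:chart}
P(\Phi_j(A))\asymp\mathrm{vol}(A),\qquad \int_Q\|\nabla(f\circ\Phi_j)\|_2^2\le CM^2.
\end{equation}

\paragraph{The spectrum of a grid.}
The Laplacian of the path on $\{1,\ldots,q\}$ has eigenvectors $z\mapsto\cos(\pi\kappa(z-\tfrac12)/q)$ and eigenvalues $4\sin^2(\pi\kappa/2q)\ge\kappa^2/q^2$, for $\kappa=0,\ldots,q-1$. On the grid $\{1,\ldots,q\}^d$, the eigenvectors are products of $d$ of these, and the eigenvalues add. So for any integer $\ell\ge1$, at most $\ell^d$ eigenvalues of the grid are smaller than $\ell^2/q^2$. If a function $a$ on the grid is orthogonal to the corresponding eigenvectors, then
\begin{equation}\label{eq:grid}
\sum_za_z^2\le\frac{q^2}{\ell^2}\sum_{z\sim w}(a_z-a_w)^2,
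\end{equation}
where the sum on the right runs over the edges of the grid.

\section{Graph-dependent error bounds}

In this section we condition on the design, so that $S$ is a fixed symmetric matrix with eigenvalues $(1+\rho\lambda_k)^{-1}$. We have $\wh f-f_0=(S-I)f_0+S\varepsilon$. Also $(I-S)^2\preceq\rho L$, because $(x/(1+x))^2\le x$ for $x\ge0$. Hence
\begin{equation}\label{eq:bv}
\E\bigl[\|\wh f-f_0\|_n^2\,\big|\,X_1,\ldots,X_n\bigr]\le\frac\rho n\,f_0^\top Lf_0+\frac1n\tr S^2.
\end{equation}
The analogue for testing is the following Chebyshev bound, which is the argument of GBT.

\begin{lemma}\label{lem:fixedtest}
Given the design, $\wh\varphi$ has level $\alpha$. Its Type II error is at most $24/b$ whenever $b\ge1$ and
\begin{equation}\label{eq:power}
\|f_0\|_n^2-\frac{2\rho}{n}f_0^\top Lf_0\ge\frac{b+2\sqrt{2/\alpha}}{n}\sqrt{\tr S^4}.
\end{equation}
\end{lemma}

\paragraph{Proof of Lemma~\ref{lem:fixedtest}.}
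Put $\mu=f_0^\top S^2f_0$ and $v=\sqrt{\tr S^4}$. Since $\lambda_1=0$, we have $v\ge1$. The Gaussian quadratic form $n\wh T=Y^\top S^2Y$ has mean $\mu+\tr S^2$ and variance $4f_0^\top S^4f_0+2v^2\le4\mu+2v^2$. When $f_0=0$, Chebyshev's inequality gives level $\alpha$.

Since $(1+x)^{-2}\ge1-2x$ for $x\ge0$, condition \eqref{eq:power} implies $\mu\ge(b+2\sqrt{2/\alpha})v$. The mean of $n\wh T$ therefore exceeds the threshold by at least $\mu/2$. By Chebyshev's inequality, the Type II error is at most $16/\mu+8v^2/\mu^2\le24/b$. \qed

\section{Neighborhood graph Sobolev semi-norm}

\paragraph{Proof of Lemma~\ref{lem:bias}.}
If $r>r_0$, then $D_r(f)\le4p_{\max}M^2\le Cr^{d+2}M^2$. So let $r\le r_0$. For $g\in H^1(Q)$ and $h\in\R^d$,
\[
\int_{Q\cap(Q-h)}\bigl(g(x+h)-g(x)\bigr)^2dx\le\|h\|_2^2\int_Q\|\nabla g\|_2^2.
\]
For smooth $g$, this follows by integrating $(g(x+h)-g(x))^2\le\|h\|_2^2\int_0^1\|\nabla g(x+th)\|_2^2\,dt$ over $x$, since $Q$ is convex. The general case follows by density.

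Every pair of points counted in $D_r(f)$ lies in some $\X_j$, and its preimages under $\Phi_j$ are within $\Lambda r$ of each other. With $g_j=f\circ\Phi_j$, \eqref{eq:chart} gives
\[
D_r(f)\le C\sum_{j=1}^J\int_{\|h\|_2\le\Lambda r}\int_{Q\cap(Q-h)}\bigl(g_j(x+h)-g_j(x)\bigr)^2dx\,dh\le Cr^{d+2}M^2.
\]
Finally, $\E[f^\top Lf]\le K(0)\,n^2D_r(f)$ by (K1). \qed

\section{Bounds on neighborhood graph eigenvalues}\label{app:eig}

\paragraph{Proof of Lemma~\ref{lem:eig}.}
\emph{Cells.} Let $q=\lceil2\sqrt d\,\Lambda/r\rceil\asymp1/r$. Partition $Q$ into cubes $Q_z$ of side $1/q$, indexed by $z\in\{1,\ldots,q\}^d$, and call the sets $\Phi_j(Q_z)$ \emph{cells}. If $z=w$ or $z\sim w$, then any point of $\Phi_j(Q_z)$ is within $r$ of any point of $\Phi_j(Q_w)$. By \eqref{eq:chart}, every cell $B$ has $P(B)\asymp r^d$.

Let $\Ev$ be the event that every cell $B$ contains between $nP(B)/2$ and $2nP(B)$ design points. By the Chernoff bound, this fails for a given cell with probability at most $2\exp(-nP(B)/8)$. There are $Jq^d\le Cn$ cells, so $\Pbb(\Ev^c)\le C_1n\exp(-c_1nr^d)$. From now on assume $\Ev$, and write $\nu=nr^d$.

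\emph{One chart.} Fix $j$ and $u\in\R^n$. Let $V_z=\{i:X_i\in\Phi_j(Q_z)\}$, so that $|V_z|\asymp\nu$. Let $a_z$ and $\sigma_z^2$ be the mean and variance of $u_i$ for $i$ uniform on $V_z$. For all $z,w$,
\[
\frac1{|V_z||V_w|}\sum_{i\in V_z}\sum_{i'\in V_w}(u_i-u_{i'})^2=(a_z-a_w)^2+\sigma_z^2+\sigma_w^2.
\]
If $z=w$ or $z\sim w$, every pair $(i,i')$ in this sum has weight $W_{ii'}\ge K(1)$. The sets $V_z\times V_w$ are disjoint, so summing over such $z,w$ gives
\begin{equation}\label{eq:key}
\sum_{z\sim w}(a_z-a_w)^2+\sum_z\sigma_z^2\le\frac C{\nu^2}\,u^\top Lu.
\end{equation}
Fix an integer $\ell\ge1$. The means $a_z$ are linear in $u$, so \eqref{eq:grid} holds once $u$ satisfies at most $\ell^d$ homogeneous linear constraints. For such $u$, \eqref{eq:grid} and \eqref{eq:key} give
\[
\sum_{i:X_i\in\X_j}u_i^2=\sum_z|V_z|\,(a_z^2+\sigma_z^2)\le\frac C\nu\Bigl(1+\frac{q^2}{\ell^2}\Bigr)u^\top Lu.
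\]

\emph{All charts.} Impose these constraints for every $j$, and sum over $j$. Since the $\X_j$ cover $\X$, on a subspace of codimension at most $J\ell^d$ we have
\[
\|u\|_2^2\le C\,\frac{r^2+\ell^{-2}}{nr^{d+2}}\,u^\top Lu.
\]
Given $J<k\le n$, take $\ell=\lfloor((k-1)/J)^{1/d}\rfloor$. Then $J\ell^d\le k-1$ and $\ell\ge ck^{1/d}$, so the Courant--Fischer theorem gives the claimed bound on $\lambda_k$. \qed

\section{Bound on the empirical norm}

For testing we must bound $\|f_0\|_n$ from below. The same cells do this.

\begin{lemma}\label{lem:norm}
Let $n^{-1/d}\le r\le1$ and $f\in H^1(\X,M)$, and put
\[
\Delta=\frac1{nr^d}\sum_{i=1}^n\int_{\|x-X_i\|_2\le r}\bigl(f(x)-f(X_i)\bigr)^2\,dP(x).
\]
Then $\E[\Delta]\le Cr^2M^2$, and on $\Ev$ we have $\|f\|_n^2\ge c\|f\|_{L^2(\X)}^2-\Delta$.
\end{lemma}

\paragraph{Proof of Lemma~\ref{lem:norm}.}
The first claim is Lemma~\ref{lem:bias}, since $\E[\Delta]=r^{-d}D_r(f)$. For the second, let $B$ be a cell. Integrate the inequality $f(x)^2\le2f(X_i)^2+2(f(x)-f(X_i))^2$ over $x\in B$, and average over the design points in $B$. On $\Ev$ this gives
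\[
\int_Bf^2\,dP\le\frac4n\sum_{i:X_i\in B}f(X_i)^2+\frac C{nr^d}\sum_{i:X_i\in B}\int_B\bigl(f(x)-f(X_i)\bigr)^2\,dP(x).
\]
The cells cover $\X$, each has diameter at most $r$, and each point lies in at most $J$ of them. Summing over cells gives $p_{\min}\|f\|_{L^2(\X)}^2\le C(\|f\|_n^2+\Delta)$. \qed

\section{Proofs of main results}

Write $\tau=\rho nr^{d+2}$, and suppose that $n^{-1/d}\le r\le1$. Lemma~\ref{lem:bias} gives
\begin{equation}\label{eq:biasterm}
\E\Bigl[\frac\rho n\,f_0^\top Lf_0\Bigr]\le C\tau M^2.
\end{equation}
On $\Ev$, Lemma~\ref{lem:eig} gives $(1+\rho\lambda_k)^{-1}\le C(r^2+k^{-2/d})/\tau$ for $k>J$. So for $s\in\{2,4\}$ and any integer $k_0\ge J$,
\begin{equation}\label{eq:trace0}
\tr S^s\le k_0+\frac C{\tau^s}\Bigl(nr^{2s}+\sum_{k_0<k\le n}k^{-2s/d}\Bigr).
\end{equation}
If $d<4$, the last sum is at most $Ck_0^{1-2s/d}$. If also $\tau\le1$, we may take $k_0=\lceil J\tau^{-d/2}\rceil$, and obtain
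\begin{equation}\label{eq:trace}
\tr S^s\le C\bigl(\tau^{-d/2}+nr^{2s}\tau^{-s}\bigr)\qquad\text{on }\Ev.
\end{equation}

\subsection{Proofs of estimation results}

\paragraph{Proof of Theorem~\ref{thm:est}.}
Here $\tau=(nM^2)^{-2/(2+d)}\le1$, and the target rate is
\[
\eta:=M^{2d/(2+d)}n^{-2/(2+d)}=\tau M^2=\tau^{-d/2}/n.
\]
The assumption $M\le n^{1/d}$ says that $\eta\le1$. The upper bound in (R1) says that $r^4\le\eta\tau^2$, so in particular $r\le1$. By \eqref{eq:bv}, \eqref{eq:biasterm} and \eqref{eq:trace},
\[
\E\bigl[\|\wh f-f_0\|_n^2\,\mathbf 1_{\Ev}\bigr]\le C\Bigl(\tau M^2+\frac{\tau^{-d/2}}n+\frac{r^4}{\tau^2}\Bigr)\le C\eta.
\]
Markov's inequality now gives $\Pbb(\|\wh f-f_0\|_n^2>C\eta/\delta)\le\delta+\Pbb(\Ev^c)$. \qed

\paragraph{Proof of Theorem~\ref{thm:high}.}
For large $n$ we have $n^{-1/d}\le r\le1$. The sum $\sum_{k\le n}k^{-4/d}$ is at most $C\log n$ if $d=4$, and at most $Cn^{1-4/d}$ if $d>4$. In both cases it is at most $Cnr^4$. Using \eqref{eq:bv}, \eqref{eq:biasterm}, and \eqref{eq:trace0} with $k_0=J$,
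\[
\E\bigl[\|\wh f-f_0\|_n^2\,\mathbf 1_{\Ev}\bigr]\le C\Bigl(\tau M^2+\frac1n+\frac{r^4}{\tau^2}\Bigr).
\]
Since $\tau\asymp M^{-2/3}r^{4/3}$, the first and third terms are of order $(Mr)^{4/3}$. The second is no larger, because $Mr\ge n^{-1/2-1/d}\ge n^{-3/4}$. Markov's inequality finishes the proof. \qed

\subsection{Proofs of testing results}

\paragraph{Proof of Theorem~\ref{thm:test}.}
The level is given by Lemma~\ref{lem:fixedtest}. Now $\tau=(nM^2)^{-4/(4+d)}\le1$, and the target rate is
\[
\eta:=M^{2d/(4+d)}n^{-4/(4+d)}=\tau M^2=\tau^{-d/4}/n.
\]
The assumption on $M$ says that $\sqrt n\,\eta\le1$, and the upper bound in (R2) says that $r^4\le\sqrt n\,\eta\tau^2$. Hence $r^2\le\tau\le1$, and \eqref{eq:trace} gives $\sqrt{\tr S^4}\le Cn\eta$ on $\Ev$.

Let $f_0\in H^1(\X,M)$ satisfy $\|f_0\|_{L^2(\X)}>\epsilon$. Put $Z=\Delta+(2\rho/n)f_0^\top Lf_0$, with $\Delta$ as in Lemma~\ref{lem:norm} for $f=f_0$. By that lemma and \eqref{eq:biasterm}, $\E[Z]\le C(r^2+\tau)M^2\le C\eta$. Thus $Z\le Cb\eta$ with probability at least $1-1/b$.

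When both this and $\Ev$ occur, the left side of \eqref{eq:power} is at least $c\epsilon^2-Cb\eta$, and the right side is at most $C(b+\alpha^{-1/2})\eta$. So \eqref{eq:power} holds if the constant in \eqref{eq:sep} is large enough. By Lemma~\ref{lem:fixedtest}, the Type II error is at most $24/b+1/b+\Pbb(\Ev^c)$. \qed

\paragraph{Proof of Theorem~\ref{thm:man}.}
The proofs above use $\X$ and $P$ only through the density bounds and the charts of Appendix~\ref{app:prelim}. These are equally available under (P3) and (P4). \qed

\end{document}
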